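\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\Cen}{\mathrm{C}}
\newcommand{\GEN}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ht}{\widehat{H}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\rk}{rank}

\title[The Zassenhaus Conjecture for extensions of $p$-groups]{Inequalities for partial augmentations and the Zassenhaus Conjecture for extensions of $p$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a finite group and let $u$ be a unit of $p$-power order in $\Z G$ whose $p$-th power is $p$-adically conjugate to an element of $G$. We show that every subgroup of $G$ imposes an upper bound on a weighted sum of the absolute values of the partial augmentations of $u$. The proof uses Brauer quotients and support varieties.

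We deduce the Zassenhaus Conjecture for all groups of order $p^aq$, where $p$ and $q$ are primes and $p^2$ does not divide $q-1$. This includes all groups of order $3\cdot 2^a$. We also deduce it for every extension of a $p$-group of odd order by $A_5$. Finally we settle the sixteen groups left open by the computer search of B\"achle, Herman, Konovalov, Margolis and Singh. Hence the conjecture holds for all groups of order less than $288$.
\end{abstract}

\maketitle

\section{Introduction}

For a finite group $G$ let $\V(\Z G)$ be the group of units of augmentation $1$ in $\Z G$. Two such units are \emph{rationally conjugate} if they are conjugate by a unit of $\Q G$. Research on the torsion of $\V(\Z G)$ has long been guided by the following statement.\\

\textbf{Zassenhaus Conjecture:} Every element of finite order in $\V(\Z G)$ is rationally conjugate to an element of $G$.\\

It is false in general. Margolis and del R\'io \cite{MdR} used inequalities going back to Cliff and Weiss \cite{CW} to find candidates for counterexamples. Eisele and Margolis \cite{EM} then showed that one of these, of order $2^7\cdot 3^2\cdot 5\cdot 7^2\cdot 19^2$, violates the conjecture. This leaves the problem, raised at the end of \cite{MdR}, of deciding which groups satisfy it.

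The conjecture holds for nilpotent groups \cite{W91}, for cyclic-by-abelian groups \cite{CMdR} and for groups having a normal Sylow subgroup with abelian quotient \cite{H06}. The main tool for handling a normal $p$-subgroup $N$ of arbitrary structure is Weiss' theorem on permutation lattices \cite{W88}. It controls a unit of $p$-power order whose image modulo $N$ is $p$-adically conjugate to a group element. That hypothesis can fail as soon as $p$ divides $[G:N]$, already for $p=2$ and $G/N\cong S_3$. Indeed, seven of the sixteen groups of order less than $288$ left undecided in \cite{BHKMS} have order $3\cdot 2^6$.

We overcome this difficulty when $G/N$ has a self-centralizing Sylow subgroup of order $p$.

\begin{theorem}\label{Extensions}
Let $N$ be a normal $p$-subgroup of a finite group $G$. The Zassenhaus Conjecture holds for $G$ in each of the following cases.
\begin{enumerate}
\item $G/N$ is a Frobenius group with a complement of order $p$, and its kernel is cyclic or is abelian of prime power order.
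\item $p$ is odd and $G/N\cong A_5$.
\end{enumerate}
\end{theorem}

Nothing is assumed about $N$, about the action on $N$, or about the extension. Both cases follow from Theorem~\ref{Lifting}.

\begin{corollary}\label{paq}
Let $p$ and $q$ be different primes such that $p^2\nmid q-1$. Then the Zassenhaus Conjecture holds for every group of order $p^aq$. In particular it holds for every group of order $2^aq$ with $q\equiv 3 \bmod 4$.
\end{corollary}

By \cite{BHKMS} the conjecture holds for groups of order less than $144$. In Section~\ref{SecSmall} we exclude every case which that paper leaves open.

\begin{theorem}\label{Small}
The Zassenhaus Conjecture holds for all groups of order less than $288$.
\end{theorem}

These results rest on a family of inequalities valid in every finite group. Write $\Z_p$ for the $p$-adic integers and $\eps_g(u)$ for the partial augmentation of $u$ at $g$, that is, the sum of the coefficients of $u$ over the conjugacy class of $g$ in $G$.

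\begin{theorem}\label{Inequalities}
Let $u\in \V(\Z G)$ have $p$-power order and suppose that $u^p$ is conjugate in $\Z_pG$ to an element of $G$. Then for every subgroup $H$ of $G$
\[
\sum_h\,[\Cen_G(h):\Cen_H(h)]\;|\eps_h(u)|\;\le\;[G:H],
\]
where $h$ runs over representatives of those conjugacy classes of $H$ for which $\Cen_H(h)$ is a $p$-group.
\end{theorem}

These inequalities are analogous to the Smith inequality, which bounds the homology of a fixed point set by that of the ambient space. They are proved in Section~\ref{SecIneq}. They do not settle all groups of order $p^aq$, and we do not determine the order of a smallest counterexample, see Remark~\ref{Final}.

\section{The inequalities}\label{SecIneq}

\subsection{Notation and preliminaries}

All groups other than unit groups are finite and all modules are finitely generated. We write $g_p$ and $g_{p'}$ for the $p$-part and the $p'$-part of an element of finite order, and $k$ for an algebraic closure of $\F_p$. For a $G$-module $M$, the fixed points are $M^G$, the coinvariants are $M_G$, and Tate cohomology is $\Ht^i(G,M)$. Thus $\Ht^{-1}(G,M)$ is the kernel of the norm map on $M_G$. The character of a lattice $M$ is $\chi_M$. If $N$ is normal in $G$, then $\V(\Z G,N)$ is the kernel of $\V(\Z G)\to\V(\Z (G/N))$.

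We use the following known results freely.

\begin{proposition}\label{Known}
Let $u\in\V(\Z G)$ have finite order.
\begin{enumerate}
\item $u$ is rationally conjugate to an element of $G$ if and only if all partial augmentations of all powers of $u$ are non-negative \cite[Theorem~2.5]{MRSW}.
\item If $u\neq 1$ then $\eps_1(u)=0$ (Berman--Higman). The order of $u$ divides $|G|$. If $\eps_g(u)\ne0$ then the order of $g$ divides that of $u$ \cite[Theorem~2.3]{HPA}.
\item\label{pAdic} If $N$ is a normal $p$-subgroup of $G$ and $u\in\V(\Z G,N)$, then $u$ is conjugate in $\Z_pG$ to an element of $N$ (Hertweck, building on \cite{W88}; see \cite{Mar}).
\end{enumerate}
\end{proposition}

A torsion unit $u$ of $\Z_pG$ makes $\Z_pG$ into a $\Z_p[\GEN{u}\times G]$-lattice $M_u$ by $(u^i,g)\cdot m=u^img^{-1}$. This is the double action module, and
\begin{equation}\label{DoubleAction}
\chi_{M_u}(u^i,g)=|\Cen_G(g)|\,\eps_g(u^i).
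\end{equation}

A module over $\Z_p\Gamma$ or $\F_p\Gamma$ is a \emph{$p$-permutation module} if its restriction to a Sylow $p$-subgroup of $\Gamma$ is a permutation module. For a $p$-subgroup $K$ of $\Gamma$, the \emph{Brauer quotient} $M(K)$ is the quotient of $M^K$ by $pM^K$ and the relative traces from proper subgroups of $K$. The normalizer of $K$ acts on it. The next facts are standard, see \cite{Bro} and \cite[Chapter~5]{Lin}.

\begin{proposition}\label{Permutation}
Let $M$ be a $p$-permutation $\Z_p\Gamma$-lattice and let $K$ be a $p$-subgroup of $\Gamma$.
\begin{enumerate}
\item $M(K)$ is a $p$-permutation module for $\mathrm{N}_\Gamma(K)/K$. If $K$ is normal in a $p$-subgroup $R$, then $M(K)(R/K)\cong M(R)$.
\item A $p$-permutation module is projective if and only if its Brauer quotients at all non-trivial $p$-subgroups vanish.
\item\label{CharacterFormula} If $K=\GEN{x}$ and $y$ is a $p'$-element commuting with $x$, then the Brauer character of $M(K)$ takes the value $\chi_M(xy)$ at $y$.
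\end{enumerate}
\end{proposition}

We also need support varieties, for which we refer to \cite[Chapter~5]{Ben}. Let $V_\Gamma$ be the variety of the cohomology ring $H^*(\Gamma,k)$. A $k\Gamma$-module $X$ has a closed homogeneous subvariety $V_\Gamma(X)$ of $V_\Gamma$ attached to it. A subgroup $H$ gives a finite map $V_H\to V_\Gamma$.

\begin{proposition}\label{Varieties}
\begin{enumerate}
\item $V_\Gamma(X)\subseteq\{0\}$ if and only if $X$ is projective. In an exact triangle of the stable module category, the variety of each term lies in the union of the other two.
\item (Quillen) The images of the $V_E$, for $E\le\Gamma$ elementary abelian, cover $V_\Gamma$. If $|E|=p$ then the image of $V_E$ is a line. Two subgroups of order $p$ give the same line if and only if they are conjugate.
\item (Avrunin--Scott) $V_H(X)$ is the preimage of $V_\Gamma(X)$. For a $kH$-module $Y$, the variety $V_\Gamma(\Ind_H^\Gamma Y)$ is the image of $V_H(Y)$.
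\item\label{Carlson} (Carlson \cite{Car}) If $V_\Gamma(X)=V_1\cup V_2$ with $V_1,V_2$ closed and homogeneous and $V_1\cap V_2=\{0\}$, then $X=X_1\oplus X_2$ with $V_\Gamma(X_i)\subseteq V_i$.
\end{enumerate}
\end{proposition}

\subsection{Proof of the inequalities}

The first lemma bounds a character value in characteristic zero by a dimension in characteristic $p$.

\begin{lemma}\label{Cyclic}
Let $\GEN{\gamma}$ be a non-trivial cyclic $p$-group and $K=\GEN{\gamma^p}$. Let $L$ be a $\Z_p\GEN{\gamma}$-lattice whose restriction to $K$ is a permutation lattice. Then
\[
|\chi_L(\gamma)|\le\dim\Ht^{-1}(\GEN{\gamma}/K,\,L(K)).
\]
\end{lemma}

\begin{proof}
Put $Z=\GEN{\gamma}/K$. The eigenvalues of $\gamma$ on $L/L^K$ have order at least $p^2$. The cyclotomic polynomials of $p$-power index are irreducible over $\Q_p$, so these eigenvalues sum to zero. As a $\Z_pZ$-lattice, $L^K$ is a direct sum of $a$ copies of $\Z_p$, $b$ copies of $\Z_p[\zeta_p]$ and a free lattice. Therefore
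\[
\chi_L(\gamma)=a-b,\qquad a=\dim\Ht^0(Z,L^K),\qquad b=\dim\Ht^{-1}(Z,L^K).
\]
Since $L(K)$ is finite, $\Ht^0(Z,L(K))$ and $\Ht^{-1}(Z,L(K))$ have the same dimension. So it suffices to show that $L^K\to L(K)$ induces injections on $\Ht^0$ and on $\Ht^{-1}$.

Let $\alpha$ and $\beta$ be the elements $\gamma-1$ and $1+\gamma+\dots+\gamma^{p-1}$, taken in either order, so that $\alpha\beta=\gamma^p-1$. For a $Z$-module, the two Tate groups are the two quotients $\ker\alpha/\operatorname{im}\beta$, and both are killed by $p$. Let $T$ be the kernel of $L^K\to L(K)$. We must prove that
\[
v\in T,\quad \alpha v=0\qquad\Longrightarrow\qquad v\in\beta L^K.
\]

If $K=1$, then $v=pw$ with $\alpha w=0$, and hence $v\in\beta L$.

Suppose that $K\ne1$. Let $L_1$ be the lattice of fixed points of $\gamma^{p^2}$ and let $\tau=1+\gamma^p+\dots+\gamma^{p(p-1)}$. Then $T=\tau L_1$. As $L_1$ is a permutation lattice for the group $K/\GEN{\gamma^{p^2}}$ of order $p$, the kernel of $\tau$ on $L_1$ is $(\gamma^p-1)L_1$.

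Write $v=\tau w$ with $w\in L_1$. From $\tau\alpha w=0$ we get $\alpha w=\alpha\beta w_1$ for some $w_1\in L_1$. The element $w_0=w-\beta w_1$ is killed by $\alpha$. Hence $w_0\in L^K$ and $pw_0\in\beta L^K$. It follows that
\[
v=\tau w_0+\beta\tau w_1=pw_0+\beta\tau w_1\in\beta L^K.\qedhere
\]
\end{proof}

The second lemma bounds a sum of such dimensions. The induction argument in its proof is a special case of Benson's description of modules whose variety is a line \cite{BenLine}.

\begin{lemma}\label{Lines}
Let $C$ be a normal subgroup of index $p$ in $\Gamma$, and let $X$ be a $k\Gamma$-module which is projective over $C$. Let $\gamma_1,\dots,\gamma_n$ be elements of order $p$ lying in a single non-trivial coset of $C$, no two of them conjugate under $C$. Suppose that each $D_i=\Cen_C(\gamma_i)$ is a $p$-group. Then
\[
\sum_{i=1}^n\frac{\dim\Ht^{-1}(\GEN{\gamma_i},X)}{|D_i|}\le\dim X_C.
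\]
\end{lemma}

\begin{proof}
Let $\xi\in H^2(\Gamma,k)$ be the inflation of a non-zero element of $H^2(\Gamma/C,k)$. For an elementary abelian $p$-subgroup $E$, the zero set of $\xi$ on $V_E$ is $V_{E\cap C}$. So the zero set of $\xi$ on $V_\Gamma$ is the image of $V_C$, which meets $V_\Gamma(X)$ at most in $0$. Thus $V_\Gamma(X)$ has dimension at most one, and so it is contained in a finite union of lines. The same then holds for the restriction of $X$ to any subgroup.

Let $\ell_i\subseteq V_\Gamma$ be the line given by $\GEN{\gamma_i}$. Conjugation preserves each coset of $C$, and $\Gamma=C\GEN{\gamma_i}$. Hence the subgroups $\GEN{\gamma_i}$ are pairwise non-conjugate and the lines $\ell_i$ are distinct. By Proposition~\ref{Varieties}.\eqref{Carlson} we have
\[
X=X_0\oplus X_1\oplus\dots\oplus X_n,
\]
where $V_\Gamma(X_i)\subseteq\ell_i$ for $i\ge1$ and $V_\Gamma(X_0)$ contains none of the $\ell_i$. For $j\ne i$ the module $X_j$ is free over $\GEN{\gamma_i}$. We may therefore assume that $n=1$ and $V_\Gamma(X)\subseteq\ell_1$. We drop the index.

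The normalizer of $\GEN{\gamma}$ in $\Gamma$ is the $p$-group $H=\GEN{\gamma}\times D$. Applying Proposition~\ref{Varieties}.\eqref{Carlson} to $H$, write $X=Y\oplus Y'$ as a $kH$-module. Here $Y'$ is free over $\GEN{\gamma}$, while $Y$ has no non-zero projective summand and $V_H(Y)$ lies in the line given by $\GEN{\gamma}$. As $\GEN{\gamma}$ is normal in $H$, the module $Y$ is free over every other subgroup of order $p$ in $H$.

By Mackey's formula, the restriction of $\Ind_H^\Gamma Y$ to $\GEN{\gamma}$ is therefore the direct sum of $Y$ and a free module. So the natural map $\Ind_H^\Gamma Y\to X$ becomes a stable isomorphism on restriction to $\GEN{\gamma}$. Its cone has variety contained in $\ell$ and is projective over $\GEN{\gamma}$, so the cone is projective. Shapiro's Lemma now gives
\[
\Ht^{-1}(\Gamma,X)\cong\Ht^{-1}(H,Y)=Y_H.
\]
The equality holds because $H$ is a $p$-group and $Y$ has no free summand, so that the norm of $H$ kills $Y$. Consequently $\dim Y_H\le\dim X_\Gamma\le\dim X_C$.

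Finally $\Ht^{-1}(\GEN{\gamma},X)=\Ht^{-1}(\GEN{\gamma},Y)$ is a subspace of $Y_{\GEN{\gamma}}$. By Nakayama's Lemma the $kD$-module $Y_{\GEN{\gamma}}$ is generated by $\dim Y_H$ elements. Its dimension is thus at most $|D|\dim X_C$.
\end{proof}

\begin{theorem}\label{Lattices}
Let $\GEN{u}$ be a non-trivial cyclic $p$-group and let $M$ be a $\Z_p[\GEN{u}\times G]$-lattice. Suppose that $M$ is projective over $G$ and is a $p$-permutation lattice over $\GEN{u^p}\times G$. Then
\[
\sum_g\frac{|\chi_M(u,g)|}{|\Cen_G(g)|}\le\rk M_G,
\]
where $g$ runs over representatives of those conjugacy classes of $G$ for which $\Cen_G(g)$ is a $p$-group.
\end{theorem}

\begin{proof}
Every $g$ in the sum is a $p$-element. For a $p$-element $x\in G$ let $s_x$ be the part of the sum in which $g^p$ is conjugate to $x$. Put
\[
C=\Cen_G(x),\qquad K=\GEN{(u^p,x)},\qquad \Gamma=(\GEN{u}\times C)/K,\qquad X=k\otimes M(K).
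\]
Then $X$ is a $k\Gamma$-module. The classes of $G$ whose $p$-th power is the class of $x$ correspond to the $C$-classes of elements $g$ with $g^p=x$. Such an element satisfies $\Cen_G(g)\le C$. Let $\gamma_g$ be the image of $(u,g)$ in $\Gamma$. Lemma~\ref{Cyclic} gives
\begin{equation}\label{Pointwise}
|\chi_M(u,g)|\le\dim\Ht^{-1}(\GEN{\gamma_g},X).
\end{equation}
We claim that
\begin{equation}\label{Section}
s_x\le\frac1{|C|}\sum_{y}\chi_M(u^p,xy),
\end{equation}
where $y$ runs over all $p'$-elements of $C$.

Since $M$ is projective over $G$, we have $M(R)=0$ for every $p$-subgroup $R$ of $\GEN{u^p}\times G$ with $R\cap G\neq1$. So if $K\cap G\ne1$ then $X=0$. In that case both sides of \eqref{Section} vanish, by \eqref{Pointwise} and Proposition~\ref{Permutation}.\eqref{CharacterFormula}.

Suppose that $K\cap G=1$. Then $C$ embeds in $\Gamma$ as the normal subgroup $(\GEN{u^p}\times C)/K$ of index $p$. The module $M(K)$ is a $p$-permutation module for $C$. Its Brauer quotient at a non-trivial $p$-subgroup $R$ of $C$ is $M(KR)=0$. Thus $X$ is projective over $C$, and by Proposition~\ref{Permutation}.\eqref{CharacterFormula} the right side of \eqref{Section} equals $\dim X_C$.

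The map $g\mapsto\gamma_g$ is injective and commutes with conjugation by $C$. Its values have order $p$ and lie in one non-trivial coset of $C$. So \eqref{Pointwise} and Lemma~\ref{Lines} give $s_x\le\dim X_C$. This proves \eqref{Section}.

Sum \eqref{Section} over representatives $x$ of the classes of $p$-elements. The right sides add up to $|G|^{-1}\sum_{g\in G}\chi_M(u^p,g)$. This is the trace of $u^p$ on $M_G$, which is at most $\rk M_G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Inequalities}]
The case $u=1$ is clear. Otherwise, the hypothesis makes $M_u$ a permutation lattice over $\GEN{u^p}\times G$. It is free of rank $[G:H]$ over $H$. Apply Theorem~\ref{Lattices} to its restriction to $\GEN{u}\times H$ and use \eqref{DoubleAction}.
\end{proof}

\section{Applications to extensions of $p$-groups}

In this section $N$ is a normal $p$-subgroup of $G$, and bars denote images modulo $N$. We begin with units of $p$-power order.

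\begin{proposition}\label{pElements}
Suppose that a Sylow $p$-subgroup of $\overline G$ has order $p$ and is its own centralizer. Then every element of $p$-power order in $\V(\Z G)$ is rationally conjugate to an element of $G$.
\end{proposition}

\begin{proof}
It suffices to show that every such unit $u$ has non-negative partial augmentations. If $\bar u=1$ this follows from Proposition~\ref{Known}.\eqref{pAdic}. Otherwise $\bar u$ has order $p$. Then $u^p\in\V(\Z G,N)$, so Theorem~\ref{Inequalities} applies to $u$.

The partial augmentations of $u$ vanish outside the $p$-elements. Those at classes inside $N$ sum to $\eps_1(\bar u)=0$, so those at classes outside $N$ sum to $1$. If $g\notin N$ is a $p$-element, then $\Cen_G(g)\le N\GEN{g}$ is a $p$-group. The inequality for $H=G$ now shows that exactly one class outside $N$ has non-zero partial augmentation. Let $g_0$ represent this class, so that $\eps_{g_0}(u)=1$.

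Next take for $H$ a Sylow $p$-subgroup $P$, and let $\pi$ be the permutation character of $G$ on $G/P$. For $g\in G$, the indices $[\Cen_G(h):\Cen_P(h)]$ sum to $\pi(g)$ as $h$ runs over the $P$-classes in $g^G\cap P$. So the inequality reads
\[
\sum_{g^G}\pi(g)\,|\eps_g(u)|\le[G:P].
\]
We have $\pi(g_0)\ge1$, and $\pi(g)=[G:P]$ for $g\in N$. Since partial augmentations are integers, $\eps_g(u)=0$ for all $g\in N$.
\end{proof}

For the other units we use the following lemma. It is a form of the $p$-adic argument of Hertweck \cite{H06}, and we include a proof.

\begin{lemma}\label{Mixed}
Let $u\in\V(\Z G)$ have finite order. Suppose that $u_p$ is conjugate in $\Z_pG$ to $x\in G$, and put $C=\Cen_G(x)$.
\begin{enumerate}
\item $\eps_g(u)=0$ unless $g_p$ is conjugate to $x$.
\item Let $A$ be an abelian $p'$-quotient of $C$. For $a\in A$ let $e_a$ be the sum of the $\eps_{xy}(u)$, taken over the $C$-classes of $p'$-elements $y$ mapping to $a$. Then one $e_a$ equals $1$ and the others are $0$.
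\end{enumerate}
\end{lemma}

\begin{proof}
Conjugation in $\Z_pG$ preserves partial augmentations, so we may assume that $u_p=x$. Then $\GEN{u_p}\times G$ permutes the basis $G$ of $M_u$. This subgroup has $p'$-index in $\GEN{u}\times G$, so $M_u$ is a $p$-permutation lattice. For a $p$-element $x'$ not conjugate to $x$, the element $(u_p,x')$ fixes no basis element. Hence the Brauer quotient at $\GEN{(u_p,x')}$ is zero. Now (1) follows from \eqref{DoubleAction} and Proposition~\ref{Permutation}.\eqref{CharacterFormula}.

The Brauer quotient at $\GEN{(u_p,x)}$ is $\F_pC$. On it $u_{p'}$ acts as left multiplication by its image $v$ under the Brauer homomorphism, a unit of $p'$-order in $\F_pC$. Thus for every $p'$-element $y\in C$
\[
|\Cen_C(y)|\,\eps_{xy}(u)=\sum_\varphi\varphi(v)\,\Phi_\varphi(y^{-1}).
\]
Here $\varphi$ runs over the irreducible Brauer characters of $C$, the $\Phi_\varphi$ are the corresponding projective characters, and $\varphi(v)$ is the sum of the lifted eigenvalues of $v$. The orthogonality relations give $\varphi(v)=\sum_y\eps_{xy}(u)\varphi(y)$, with $y$ running over the $p'$-classes of $C$.

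In particular $\sum_ae_a\lambda(a)$ is a root of unity for every linear character $\lambda$ of $A$. By Parseval's identity $\sum_a e_a^2=1$. The $e_a$ are integers with sum $1$, so (2) follows.
\end{proof}

\begin{theorem}\label{Lifting}
Suppose that the Zassenhaus Conjecture holds for $\overline G$ and that the following conditions are satisfied.
\begin{enumerate}[(I)]
\item\label{CondSylow} A Sylow $p$-subgroup of $\overline G$ is trivial, or has order $p$ and is its own centralizer.
\item\label{CondFusion} For every subgroup $Y$ of $\overline G$ and every $p'$-element $y\in Y$, either $y^Y=y^{\overline G}\cap Y$, or $y^Y$ is the set of all $p'$-elements in the coset $y[Y,Y]$.
\end{enumerate}
Then the Zassenhaus Conjecture holds for $G$.
\end{theorem}

\begin{proof}
Let $u\in\V(\Z G)$ have finite order. We show that its partial augmentations are non-negative. The unit $\bar u$ is rationally conjugate to an element of $\overline G$. So by \eqref{CondSylow} its order is $p$ or is prime to $p$.

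In the first case $u_{p'}\in\V(\Z G,N)$. Then $u_{p'}=1$ by Proposition~\ref{Known}.\eqref{pAdic}, and Proposition~\ref{pElements} applies.

In the second case $u_p\in\V(\Z G,N)$, so $u_p$ is conjugate in $\Z_pG$ to some $x\in N$. Put $C=\Cen_G(x)$ and $Y=\overline C$. By Lemma~\ref{Mixed} we need only consider the numbers $\eps_{xy}(u)$, where $y$ runs over the $p'$-classes of $C$. The kernel of $C\to Y$ is a $p$-group, so these classes correspond bijectively to the $p'$-classes of $Y$.

If $\bar y^Y=\bar y^{\overline G}\cap Y$, then $\eps_{xy}(u)=\eps_{\bar y}(\bar u)\ge0$. Otherwise let $A$ be the largest abelian $p'$-quotient of $Y$ and let $a\in A$ be the image of $y$. By \eqref{CondFusion} only one $p'$-class maps to $a$. Hence $\eps_{xy}(u)=e_a\ge0$.
\end{proof}

Note that \eqref{CondFusion} is automatic when $Y$ is abelian or $Y=\overline G$.

\begin{proof}[Proof of Theorem~\ref{Extensions}]
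(1) The conjecture holds for $\overline G$ by \cite{CMdR} if the kernel $F$ is cyclic, and by \cite[Theorem~1.2]{H06} if $F$ has prime power order. Condition \eqref{CondSylow} is clear. A subgroup $Y$ either lies in $F$ and is abelian, or satisfies $YF=\overline G$. In the latter case a $p'$-element $y\in Y$ lies in the abelian group $F$, so $y^Y=y^{\overline G}$.

(2) The conjecture holds for $A_5$ by \cite{LP}, and \eqref{CondSylow} holds for every odd $p$. The non-abelian proper subgroups of $A_5$ are dihedral of order $6$ or $10$, or isomorphic to $A_4$. In the dihedral ones, distinct classes remain distinct in $A_5$. In $A_4$ only the two classes of elements of order $3$ fuse, and these are cosets of the commutator subgroup. So \eqref{CondFusion} holds.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{paq}]
Let $N=O_p(G)$. The group $\overline G$ is solvable and $O_p(\overline G)=1$. So its Fitting subgroup $F$ has order $q$ and is its own centralizer. Then $\overline G/F$ is a $p$-group of order dividing $q-1$, and hence has order $1$ or $p$. In the first case $\overline G$ is cyclic of order $q$ and Theorem~\ref{Lifting} applies. In the second case Theorem~\ref{Extensions} applies.
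\end{proof}

\section{Small groups for which HeLP is not enough}\label{SecSmall}

In \cite{BHKMS} the HeLP Method and several refinements are applied by computer to all groups of order less than $288$. The outcome, recorded in Table~1 of that paper, is as follows. If such a group $G$ violates the Zassenhaus Conjecture, then $G$ is one of the sixteen groups below. Moreover $\V(\Z G)$ then contains a counterexample of the indicated order, all of whose powers of smaller order are rationally conjugate to elements of $G$. The index of a dihedral or quaternion group is its order.

\medskip
\begin{center}
\begin{tabular}{l|l|l}
SmallGroup Id & Structure & Unit order\\ \hline
$(144,117)$, $(144,119)$ & $G/O_3(G)\cong D_{16}$, $Q_{16}$ & $6$, $12$\\
$(150,5)$ & $G/O_5(G)\cong S_3$ & $10$\\
$(160,234)$ & $G/O_2(G)\cong D_{10}$ & $2$\\
$(192,955)$ & & $2$\\
$(192,973)$ to $(192,976)$ & & $8$\\
$(192,1489)$, $(192,1490)$ & & $8$\\
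$(216,33)$, $(216,35)$, $(216,37)$ & $G/O_3(G)\cong Q_8$, $D_8$, $D_8$ & $12$, $12$, $6$\\
$(216,153)$ & $\F_3^2\rtimes\mathrm{SL}(2,3)$ & $6$\\
$(240,91)$ & $\mathrm{GL}(2,5)/\{\pm1\}$ & $4$
\end{tabular}
\end{center}
\medskip

This is the only place where we rely on machine computation. In particular the conjecture holds for all groups of order less than $144$, which we use for the quotients below. The last two groups of the table need separate arguments.

\begin{proposition}\label{G216}
Let $G=N\rtimes S$ with $N=\F_3^2$ and $S=\mathrm{SL}(2,3)$. Let $u\in\V(\Z G)$ have order $6$, and suppose that $u_3$ is rationally conjugate to an element of $G$. Then the partial augmentations of $u$ are non-negative.
\end{proposition}

\begin{proof}
Let $z$ be the involution of $S$, and let bars denote images in $\Z S$. As $\bar u_2\ne1$, we have $\bar u_2=z$.

Suppose that $\bar u_3=1$. Then $u_3$ is conjugate in $\Z_3G$ to some $x\in N\setminus\{1\}$, and $\Cen_G(x)$ is a $3$-group. Lemma~\ref{Mixed} shows that only the class of $x$ has non-zero partial augmentation. This gives $\eps_1(\bar u)=1$, which is impossible. So $\bar u$ is rationally conjugate to $zt$ for some $t\in S$ of order $3$.

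An element of even order in $S$ fixes no non-trivial element of $N$, so a single class of $G$ lies over its class. Over each $s\in\{1,t,t^{-1}\}$ there are two classes. They are represented by $s$ and by $s^*=sn$, where $n\in N\setminus[N,s]$, and $\Cen_G(s^*)$ is a $3$-group. Therefore
\begin{equation}\label{Pairs}
\eps_{zt}(u)=1,\qquad \eps_s(u)=-\eps_{s^*}(u)\quad\text{for } s\in\{1,t,t^{-1}\},
\end{equation}
and the remaining partial augmentations vanish.

The idempotents $(1+u_2)/2$ and $e=(1+z)/2$ agree modulo the kernel of $\Z_3G\to\Z_3S$, which lies in the radical. After conjugating in $\Z_3G$ we may thus assume that $u_2=z$. Then $M=(1-e)\Z_3G$ is a lattice for $\GEN{u_3}\times G$. It is projective over $G$, it satisfies $M_G=0$, and
\[
\chi_M(u_3,g)=\tfrac12\,|\Cen_G(g)|\,\bigl(\eps_g(u_3)-\eps_g(u)\bigr).
\]
Theorem~\ref{Lattices} gives $\eps_{s^*}(u)=\eps_{s^*}(u_3)$ for all three elements $s$.

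Now $u_3$ is rationally conjugate to $t$ or to $t^*$. In the first case \eqref{Pairs} completes the proof. In the second case the non-zero partial augmentations of $u$ are
\[
\eps_{zt}(u)=1,\qquad\eps_{t^*}(u)=1,\qquad\eps_t(u)=-1.
\]
We exclude this in the manner of the lattice method of \cite{BM}.

Let $W$ be the augmentation ideal of $\Q_3N$, with $N$ acting by multiplication and $S$ by conjugation. Its character $\psi$ satisfies $\psi(zt)=0$, $\psi(t)=2$ and $\psi(t^*)=-1$. Hence $\psi(u)=-3$ and $\psi(u_3)=-1$. So $u_3$ has trace $-2$ on the four-dimensional space $eW$, which forces $1+u_3+u_3^2$ to act as zero there.

The four primitive idempotents of $\Q_3N$ lying in $W$ form a basis of $eW$ permuted by $S$. Let $L$ be their $\Z_3$-span. The ring $e\Z_3Ge$ is spanned by the elements $\frac12(n+n^{-1})se$ with $n\in N$ and $s\in S$. Moreover $\frac12(n+n^{-1})$ multiplies each basis element by $1$ or by $-\frac12$, and both are congruent to $1$ modulo $3$. So $e\Z_3Ge$ preserves $L$, and it acts on $L/3L$ through the image of $\F_3S$.

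As a permutation module of dimension $4$, the $\F_3S$-module $L/3L$ has a one-dimensional direct summand. Thus $u_3$ has a Jordan block of size $1$ on $L/3L$. But $L\cong\Z_3[\zeta_3]^2$ as a $\GEN{u_3}$-lattice, so all its Jordan blocks have size $2$. This is a contradiction.
\end{proof}

\begin{proposition}\label{G240}
Let $G=\mathrm{GL}(2,5)/\{\pm1\}$. Let $u\in\V(\Z G)$ have order $4$, and suppose that $u^2$ is rationally conjugate to an element of $G$. Then the partial augmentations of $u$ are non-negative.
\end{proposition}

\begin{proof}
The projection to $\mathrm{PGL}(2,5)\cong S_5$ and the determinant identify $G$ with
\[
\{(s,a)\in S_5\times\GEN{i}:\operatorname{sgn}(s)=a^2\},\qquad i=\sqrt{-1}.
\]
Let $\lambda$ be the linear character $(s,a)\mapsto a$, and let $\bar u$ be the image of $u$ in $\Z S_5$. Then $\bar u$ is rationally conjugate to an element of $S_5$. Put $z=(1,-1)$. Let $t,d,c\in S_5$ be a transposition, a double transposition and a $4$-cycle.

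We have $\eps_1(u)=0$ and $\eps_z(u)=\eps_1(uz)=0$. The other classes of elements of order dividing $4$ are those of $(d,\pm1)$, $(t,\pm i)$ and $(c,\pm i)$. Denote the partial augmentations of $u$ at these classes by $d_\pm$, $t_\pm$ and $c_\pm$. Then
\begin{equation}\label{Linear}
\lambda(u)=(d_+-d_-)+i\,(t_+-t_-+c_+-c_-).
\end{equation}
The image of $u$ in $\Z\GEN{i}$ is a group element, so $\operatorname{sgn}(\bar u)=\lambda(u)^2$.

Suppose that $u^2=z$. Then $\lambda(u)=\pm i$, and $\bar u$ is rationally conjugate to $t$. So $d_++d_-=c_++c_-=0$ and $t_++t_-=1$. The centralizers of $(d,\pm1)$ and $(c,\pm i)$ are $2$-groups. By Theorem~\ref{Inequalities} with $H=G$, at most one of $d_+,d_-,c_+,c_-$ is non-zero, and hence all of them vanish. Now \eqref{Linear} gives $\{t_+,t_-\}=\{0,1\}$.

Suppose that $u^2\neq z$. Then $\bar u$ has order $4$ and is rationally conjugate to $c$. So $\lambda(u)=\pm i$, $d_++d_-=t_++t_-=0$ and $c_++c_-=1$. By \eqref{Linear} we get $d_+=d_-=0$. Let $\psi$ be the standard character of degree $4$ of $S_5$. Then $(\psi\lambda)(u)=4it_+$ and $(\psi\lambda)(u^2)=0$. The second equality shows that $u$ does not act as a scalar in this representation, so $|4t_+|<4$. Therefore $t_+=t_-=0$, and \eqref{Linear} gives $\{c_+,c_-\}=\{0,1\}$.
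\end{proof}

\begin{proof}[Proof of Theorem~\ref{Small}]
We go through the table. Corollary~\ref{paq} covers the groups of order $192$, and Theorem~\ref{Extensions} covers the group of order $160$. Propositions~\ref{G216} and~\ref{G240} exclude the last two rows.

Each remaining group has a normal Sylow subgroup whose quotient $\overline G$ is one of $S_3$, $D_8$, $Q_8$, $D_{16}$ and $Q_{16}$. By Theorem~\ref{Lifting} it suffices to check \eqref{CondFusion} for the non-abelian proper subgroups $Y$ of $\overline G$. These occur only when $|\overline G|=16$, and they have order $8$. The two central elements of such a subgroup $Y$ are central in $\overline G$. Every other class of $Y$ is a coset of $[Y,Y]$. So \eqref{CondFusion} holds.
\end{proof}

\begin{remark}\label{Final}
If $p^2$ divides $q-1$, then a unit $u$ in the integral group ring of a group of order $p^aq$ can have order $p^2$ modulo $O_p(G)$. In that case Proposition~\ref{Known}.\eqref{pAdic} does not supply the hypothesis on $u^p$ needed in Theorem~\ref{Inequalities}. We do not know whether Corollary~\ref{paq} extends to these primes, for example to the groups of order $5\cdot2^a$. Also, Theorem~\ref{Small} gives only a lower bound for the order of a counterexample. The number $288$ is the point at which the computations of \cite{BHKMS} stop.
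\end{remark}

\end{document}
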